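\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CalW}{\mathcal W}
\newcommand{\CalE}{\mathcal E}
\newcommand{\Xe}{X_{\rm even}}
\newcommand{\Xo}{X_{\rm odd}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Sharp Dispersion Threshold for Antiperiodic Bound States of Defocusing Fractional Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the real antiperiodic standing waves of the defocusing Schr\"odinger equation with dispersion of order $\alpha\in(1,2)$ and nonlinearity $|u|^{2\sigma}u$. For $\sigma\ge1$, we prove that the Hessian is nondegenerate with Morse index one along the whole family of waves if and only if $\alpha\ge\alpha_*$, where $\alpha_*\approx1.808$ solves an explicit equation. In this range the orbital stability theorem of Claassen and Johnson holds without its hypotheses of minimality, smooth dependence on parameters, and zero momentum of the perturbed data. Its remaining hypothesis is a sign condition. We verify it, for every $\sigma>0$, for all waves when $\alpha$ is near $2$ and for an explicit range of waves when $\alpha$ is arbitrary. For $\alpha<\alpha_*$ the Morse index is unbounded, infinitely many waves are degenerate, and all waves of large charge are orbitally unstable.
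\end{abstract}

\section{Introduction}

This paper concerns the defocusing fractional nonlinear Schr\"odinger equation
\begin{equation}\label{E:fnls}
iu_t-\Lambda^\alpha u-|u|^{2\sigma}u=0,\qquad (x,t)\in\R^2,
\end{equation}
where $\Lambda^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. We always assume $1<\alpha<2$ and $\sigma>0$. A wave $e^{i\omega t}\phi(x-ct)$ solves \eqref{E:fnls} when
\begin{equation}\label{E:profile}
\Lambda^\alpha\phi+\omega\phi+ic\phi'+|\phi|^{2\sigma}\phi=0 .
\end{equation}
Our subject is the real standing waves ($c=0$) that satisfy $\phi(x+T)=-\phi(x)$ and change sign once per antiperiod. Up to translation, there is one for each antiperiod and each value of the charge.

For the classical cubic equation ($\alpha=2$, $\sigma=1$) these waves are elliptic functions, and all of them are stable. Gallay and Haragus \cite{GH} proved this for antiperiodic perturbations by the method of Grillakis, Shatah and Strauss \cite{GSS}. Gallay and Pelinovsky \cite{GP} used integrability to allow subharmonic perturbations, and Gustafson, Le Coz and Tsai \cite{GLT} studied the associated variational problems.

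The fractional problem was taken up by Claassen and Johnson \cite{CJ}, who adapted the oscillation theory of Frank and Lenzmann \cite{FL} to antiperiodic functions. Their Proposition 3.1 states that the Hessian at $\phi$ is nondegenerate with Morse index one, under two hypotheses: $\phi$ locally minimizes the energy at fixed charge and momentum, and $\phi$ lies in a $C^1$ family of traveling waves. Their Theorem 4.1 adds a sign condition on the derivative $\partial_cN$ of the momentum, and gives orbital stability for data of zero momentum. Hakkaev and Stefanov \cite{HS} later dispensed with such smoothness hypotheses for bell-shaped waves of the focusing equation. Borluk, Muslu and Natali \cite{BMN} constructed the defocusing cubic waves by minimizing over real odd functions, and examined co-periodic perturbations with the help of numerically computed signs.

The minimality hypothesis has not, to our knowledge, been established. It is asserted in \cite[Lemma 2.2]{CJ}, on the grounds that the complex antiperiodic minimizer of the energy at fixed charge can be taken real. However, the Poincar\'e and Jensen inequalities show that those minimizers are the plane waves $ae^{\pm i\pi x/T}$, as is known for $\alpha=2$ \cite{GLT}. So it remains to decide for which real waves the conclusions of \cite{CJ} hold.

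The answer depends on two constants,
\begin{equation}\label{E:constants}
\kappa:=\frac2\pi\,\Gamma(\alpha)\sin\frac{\pi\alpha}2,\qquad
h:=\frac1\pi\,\Gamma\Big(\frac{1+\alpha}2\Big)^2\Big(1-\sin\frac{\pi\alpha}2\Big).
\end{equation}
The ratio $\kappa/h$ decreases from $\infty$ to $0$ on $(1,2)$, and we let $\alpha_*\approx1.808$ be the order at which $\kappa=h$. We prove the following.

\begin{itemize}
\item If $\alpha\ge\alpha_*$ and $\sigma\ge1$, every wave is nondegenerate with Morse index one: see Theorem \ref{T:nondeg}. The $C^1$ family then exists, and the sign of $\partial_cN$, when nonzero, decides stability under all antiperiodic perturbations: see Theorem \ref{T:stab}(a).
\item For every $\sigma>0$, all waves are orbitally stable when $\alpha$ is close to $2$. For every $\alpha$ the same holds on an explicit range of frequencies. Neither statement has any further hypothesis: see Theorem \ref{T:stab}(b).
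\item If $\alpha<\alpha_*$ and $\sigma>0$, the Morse index tends to infinity with the charge, a sequence of waves is degenerate, and all waves of large charge are unstable: see Theorem \ref{T:below}. Thus the threshold is sharp.
\end{itemize}

The threshold arises as follows. A wave of large charge resembles a square wave, and $\Lambda^\alpha\operatorname{sgn}x=\kappa|x|^{-\alpha}\operatorname{sgn}x$. Over many length scales, one block of the Hessian is therefore close to $\Lambda^\alpha-\kappa|x|^{-\alpha}$. (For the tails of the corresponding kink on the line, see \cite{SK}.) On the other hand, $h$ is the best constant in Hardy's inequality for $\Lambda^\alpha$ on even functions vanishing at the origin \cite{Herbst,Yafaev}; see \cite{BDS} for recent work. When $\kappa>h$, negative eigenvalues accumulate logarithmically, as they do for inverse square potentials \cite{KS}. The harder task is to exclude a second nonpositive eigenvalue when $\kappa\le h$, including at equality. We do this by comparison with a Sturm--Liouville operator that has exactly the same Hardy threshold.

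Two cases are left open. For $\alpha\ge\alpha_*$, we determine the sign of $\partial_cN$ only in the ranges of Theorem \ref{T:stab}(b). For $\sigma<1$, we prove nondegeneracy of all waves only for $\alpha$ near $2$. The focusing equation is not considered.

Section \ref{S:exist} constructs the waves and bounds them from below. Section \ref{S:nondeg} proves nondegeneracy, Section \ref{S:stab} treats stability, and Section \ref{S:below} treats $\alpha<\alpha_*$. Appendix \ref{A:mellin} contains the computations with Gamma functions.

\section{Existence and Uniqueness of Real Antiperiodic Waves}\label{S:exist}

Let $X$ be the space of complex $T$-antiperiodic functions in $H^{\alpha/2}_{\rm loc}(\R)$, and let $\ip uv=\Re\int_0^Tu\bar v\,dx$. We write $\Xe$ and $\Xo$ for the real even and real odd members of $X$. The energy, charge and momentum are
\[
\mathcal H(u)=\frac12\ip{\Lambda^\alpha u}u+\frac1{2\sigma+2}\int_0^T|u|^{2\sigma+2}dx,\qquad
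Q(u)=\frac12\ip uu,\qquad N(u)=\frac12\ip{iu'}u .
\]
A nonzero standing wave has $\omega<-(\pi/T)^\alpha$. By scaling we normalize
\[
\omega=-1,\qquad T>\pi .
\]
To read our results at another frequency, replace $T$ by $T|\omega|^{1/\alpha}$. We use the abbreviations
\[
\ell=T/2,\qquad \beta=2-\alpha,\qquad b=(\alpha-1)/2 .
\]
The equation for a standing wave is now
\begin{equation}\label{E:wave}
\Lambda^\alpha\phi=W\phi,\qquad W:=1-|\phi|^{2\sigma}.
\end{equation}
At a real solution, the Hessian of $\CalE:=\mathcal H-Q$ acts on real and imaginary parts by
\[
L_+=\Lambda^\alpha-W+2\sigma|\phi|^{2\sigma},\qquad L_-=\Lambda^\alpha-W .
\]
These operators always act on real $T$-antiperiodic functions, and $n_-$ counts their negative eigenvalues with multiplicity.

Call an odd antiperiodic function positive if it is positive on $(0,T)$, and an even one positive if it is positive on $(-\ell,\ell)$. In this sense $e^{-t\Lambda^\alpha}$ improves positivity in each parity class \cite[Section 3.1]{CJ}. We use the standard consequences \cite[Section XIII.12]{RS}, valid in each class for bounded, even, $T$-periodic $V$. Taking absolute values on the relevant interval does not increase $\ip{\Lambda^\alpha u}u$. The lowest eigenvalue of $\Lambda^\alpha+V$ is simple, and is the only one with a nonnegative eigenfunction. If it is positive, the maximum principle holds: $(\Lambda^\alpha+V)z\ge0$ weakly implies $z\ge0$.

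The next result is of the type proved by Brezis and Oswald \cite{BO} for local equations.

\begin{proposition}\label{P:exist}
For each $T>\pi$, equation \eqref{E:wave} has exactly one nonzero solution $\phi\in\Xo$ that is nonnegative on $(0,T)$. It has the following properties.
\begin{itemize}
\item[(i)] If $\psi\in\Xo$ satisfies $\psi\ge0$ and $\Lambda^\alpha\psi\le(1-\psi^{2\sigma})\psi$ on $(0,T)$, then $\psi\le\phi$ there.
\item[(ii)] $\phi\in C^2(\R)$. On $(0,T)$ it is concave and symmetric about $\ell$, and $0<\phi<1$.
\item[(iii)] $L_+\ge0$ and $\ker L_+=\R\phi'$. On odd functions, $L_-\ge0$ with kernel $\R\phi$.
\end{itemize}
\end{proposition}

\begin{proof}
On $\Xo$ the functional $\CalE$ is coercive and weakly lower semicontinuous. It is negative at small multiples of $\sin(\pi x/T)$. So it has a nonzero minimizer, which may be taken nonnegative on $(0,T)$.

Let $\phi$ be any nonzero nonnegative solution. Since $L_-\phi=0$, it is the odd ground state of $L_-$. This gives the last claim in (iii), and shows that $L_+$ is positive definite on odd functions. For $\psi\ne0$ as in (i),
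\[
(\Lambda^\alpha-1+V)(\phi-\psi)\ge0,\qquad V=\frac{\phi^{2\sigma+1}-\psi^{2\sigma+1}}{\phi-\psi},
\]
with the quotient read as a derivative where $\phi=\psi$. We have $V\ge\phi^{2\sigma}$, strictly where $\psi>0$. The operator is therefore positive definite on odd functions, and the maximum principle gives (i). Uniqueness follows, and so does $\phi\ge\eps\sin(\pi x/T)$ on $(0,T)$ for small $\eps>0$.

Since $X\subset L^\infty$, the equation gives first $\phi\in H^\alpha_{\rm loc}$ and then $\phi\in H^{1+\alpha}_{\rm loc}\subset C^1$. The periodic convolution kernel of $\partial_x\Lambda^{-\alpha}$ is integrable, so $\phi\in C^2$. Differentiating \eqref{E:wave} twice, we obtain
\[
L_+\phi'=0,\qquad L_+\phi''=-2\sigma(2\sigma+1)|\phi|^{2\sigma-2}\phi\,(\phi')^2 .
\]
The last expression is locally integrable, by the lower bound on $\phi$, so it belongs to $X^*$. Hence $\phi''\in\Xo$, and the maximum principle gives $\phi''\le0$ on $(0,T)$. Odd antiperiodic functions are symmetric about $\ell$. Thus $\phi'\ge0$ on $(-\ell,\ell)$, so $\phi'$ is the even ground state of $L_+$, which completes (iii). Finally, $\Lambda^\alpha\phi>0$ at the global maximum point $\ell$, so $\phi(\ell)<1$.
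\end{proof}

From now on $\phi$ is this solution. The even decreasing profile considered in \cite{CJ} is $\phi(\cdot+\ell)$. We shall need lower bounds on $\phi$ that do not depend on $T$.

\begin{lemma}\label{L:lower}
{\rm(i)} If $\pi/T\le k<1$, then $\phi(x)\ge(1-k^\alpha)^{1/(2\sigma)}\sin kx$ for $0\le x\le\pi/(2k)$. In particular,
\begin{equation}\label{E:w}
w(x):=x^\alpha W(x)\le(\pi/2)^\alpha\qquad\text{for }0<x\le\ell .
\end{equation}
{\rm(ii)} If $\alpha\ge1.8$, $\sigma\ge1$ and $T\ge3\pi$, then $\phi(3/2)\ge0.7$, $\phi(2)\ge0.81$ and $\phi(3)\ge0.89$.
\end{lemma}

\begin{proof}
Put $x_k=\pi/(2k)\le\ell$. For a function $u$ with $u(0)=0$, let $u^\flat$ be the odd $T$-antiperiodic function equal to $u(\min\{x,x_k\})$ on $[0,\ell]$. Take $u=\sin kx$ or $u=(9\sin kx+\sin3kx)/8$. Both are concave on $(0,2x_k)$. Hence so is $U=e^{t\partial_x^2}u$, and $U_x(x_k,t)=0$. It follows that $U^\flat$ is a subsolution of the heat equation on $(0,T)$, so $U^\flat\le e^{t\partial_x^2}u^\flat$ there. The formula
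$\Lambda^\alpha=|\Gamma(-\alpha/2)|^{-1}\int_0^\infty(1-e^{t\partial_x^2})\,t^{-1-\alpha/2}dt$ now gives
\begin{equation}\label{E:flat}
\Lambda^\alpha u^\flat\le(\Lambda^\alpha u)^\flat\qquad\text{on }(0,T).
\end{equation}
Thus Proposition \ref{P:exist}(i) applies to $(1-k^\alpha)^{1/(2\sigma)}(\sin kx)^\flat$. Evaluating at $x_k$ gives \eqref{E:w} for $x>\pi/2$. For $x\le\pi/2$ it follows from $W\le1$.

For (ii), take the second choice of $u$ with $k=0.42$. Writing $z=\sin^2kx$, we have $u=\frac12(3-z)\sin kx$. The inequality $\Lambda^\alpha u\le(1-0.81u^2)u$ on $(0,x_k]$ is equivalent to
\[
0.81\,z(3-z)^3+\big((3k)^\alpha-1\big)(3-4z)\le9(1-k^\alpha).
\]
Here $0<(3k)^\alpha-1<0.59$ and $k^\alpha<0.21$, so the right side exceeds $7.11$. With $y=\frac34-z$,
\[
z(3-z)^3=\tfrac{2187}{256}-\tfrac{81}8y^2-6y^3-y^4 .
\]
The left side is thus at most $6.92$ for $-\frac14\le y\le0$, and at most $6.92+2.36y-8.2y^2<7.1$ for $y\ge0$. By \eqref{E:flat} and $\sigma\ge1$, Proposition \ref{P:exist}(i) applies to $0.9u^\flat$. Its values at $3/2$, $2$ and $3$ exceed $0.703$, $0.819$ and $0.896$.
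\end{proof}

\begin{remark}\label{R:param}
Undo the scaling, so that the antiperiod is fixed and $\omega$ varies. Compactness, uniqueness and Lemma \ref{L:lower}(i) show that $\phi$ is continuous in $\omega$. It is $C^1$ by the implicit function theorem, and $\partial_\omega Q=-\ip{L_+^{-1}\phi}\phi<0$. The charge tends to $\infty$ as $\omega\to-\infty$, by Lemma \ref{L:lower}(i). It tends to $0$ at the other end of the branch, as one sees by pairing the equation with $\phi$. So large $T$ in our normalization means large charge in that of \cite{CJ}.
\end{remark}

\section{Nondegeneracy of the Linearization Above the Threshold}\label{S:nondeg}

The property to be proved is
\begin{equation}\label{E:ND}
\ker L_+=\R\phi',\qquad\ker L_-=\R\phi,\qquad n_-(L_+)=0,\qquad n_-(L_-)=1 .
\end{equation}

\begin{theorem}[Nondegeneracy]\label{T:nondeg}
If $\alpha_*\le\alpha<2$ and $\sigma\ge1$, then \eqref{E:ND} holds for every $T>\pi$. If $T\le3\pi$, it holds for every $\alpha\in(1,2)$ and $\sigma>0$.
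\end{theorem}

By Proposition \ref{P:exist}, only the even part of $L_-$ is in question. On $\Xe$ define the quadratic forms
\[
E(v)=\int_0^\ell|\Lambda^{\alpha/2}v|^2dx,\qquad\CalW(v)=\int_0^\ell Wv^2dx ,
\]
so that $\ip{L_-v}v=2(E(v)-\CalW(v))$. Let $\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $\Lambda^\alpha v=\nu Wv$ on $\Xe$. Then $n_-(L_-)$ is the number of $\nu_j$ below $1$, and $L_-$ has an even null vector exactly when some $\nu_j$ equals $1$. From $L_-\phi'=-2\sigma|\phi|^{2\sigma}\phi'$ we get $\nu_1<1$. Therefore
\begin{equation}\label{E:equiv}
\eqref{E:ND}\text{ holds if and only if }\nu_2>1 .
\end{equation}
Since $0<W<1$ on $(0,\ell]$, the min-max principle gives
\begin{equation}\label{E:free}
\nu_j>\big((2j-1)\pi/T\big)^\alpha .
\end{equation}
This settles the case $T\le3\pi$. For larger $T$ we need a description of the tail of $W$, and a local lower bound for $E$.

\subsection{The Tail of the Potential}

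On odd periodic functions, the Riesz potential $\Lambda^{-\beta}$ is given by integration over $(0,\infty)$ against
\begin{equation}\label{E:G}
G(x,y)=\frac{\kappa}{2(\alpha-1)}\big(|x-y|^{1-\alpha}-(x+y)^{1-\alpha}\big)>0,\qquad
\int_0^\infty G(1,s)\,ds=\frac{\kappa}{\beta(\alpha-1)} .
\end{equation}
Let $d\mu(a)=-a\phi''(a)\,da$ on $(0,\ell)$. This is a positive measure of mass $\phi(\ell)<1$, and $\mu((0,x))=\phi(x)-x\phi'(x)$ for $x\le\ell$. Put
\[
q(s)=s^\alpha G(s,1)-\kappa\mathbf 1_{\{s>1\}},\qquad R(x)=\int q(x/a)\,d\mu(a).
\]

\begin{lemma}\label{L:tail}
We have $q\ge0$ and
\begin{equation}\label{E:q}
\int_0^\infty q(s)\frac{ds}s\le\frac\kappa\beta\le1,\qquad\int_1^\infty q(s)\log s\,\frac{ds}s\le\frac{\pi^2\kappa}{24}.
\end{equation}
Moreover, for $0<x<\ell$ and $y=T-x$,
\begin{equation}\label{E:tail}
-\kappa x\phi'(x)\le(w(x)-\kappa)\phi(x)\le R(x)+(x/y)^\alpha R(y)+\kappa(x/\ell)^\alpha .
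\end{equation}
\end{lemma}

\begin{proof}
For $s>1$ the binomial series gives
\begin{equation}\label{E:series}
q(s)=\kappa\sum_{n\ge1}\frac{\alpha(\alpha+1)\cdots(\alpha+2n-1)}{(2n+1)!}\,s^{-2n},
\end{equation}
and the displayed fractions lie in $(0,1]$. This proves $q\ge0$ and the second bound in \eqref{E:q}. Direct integration gives $\int_0^SsG(s,1)\,ds=\kappa S^\beta/\beta+o(1)$ as $S\to\infty$. Together with \eqref{E:G}, this shows that
\[
\int_0^\infty q(s)s^{1-\alpha}ds=\int_0^\infty q(s)s^{-\alpha}ds=\kappa/\beta .
\]
Since $-\alpha<-1<1-\alpha$, H\"older's inequality gives the first bound. Also $\kappa=\frac2\pi\Gamma(\alpha)\sin\frac{\pi\beta}2\le\beta$.

Let $J(x)=-\int_0^\ell G(x,a)\phi''(a)\,da$, so that $x^\alpha J(x)=\kappa\mu((0,x))+R(x)$ for all $x>0$. By \eqref{E:series}, $J$ is positive, decreasing and convex on $(\ell,\infty)$, and $J=O(x^{-\alpha})$ at infinity. In $\Lambda^\alpha\phi=\Lambda^{-\beta}(-\phi'')$, split the convolution into the intervals $(nT-\ell,nT+\ell)$. For $0<x<\ell$ this yields
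\begin{align*}
W\phi(x)&=J(x)+\sum_{n\ge1}(-1)^{n+1}\big[J(nT-x)-J(nT+x)\big]\\
&=J(x)+J(T-x)+\sum_{n\ge1}(-1)^n\big[J(nT+x)+J((n+1)T-x)\big].
\end{align*}
In both series the brackets are nonnegative and decrease with $n$. Hence $J(x)\le W\phi(x)\le J(x)+J(y)$. Multiplying by $x^\alpha$ and using $y\ge\ell$ gives \eqref{E:tail}.
\end{proof}

\subsection{Comparison with a Local Operator}

We use the Mellin diagonalization of $\Lambda^\alpha$, as in \cite{Herbst,Yafaev}. Define
\[
m(\tau)=2^\beta\left|\frac{\Gamma(\frac{3+\beta}4+\frac{i\tau}2)}{\Gamma(\frac{3-\beta}4+\frac{i\tau}2)}\right|^2,\qquad m_0=m(0),\qquad\delta=0.68\,\beta .
\]
The following lemma is proved in Appendix \ref{A:mellin}. A hat denotes the unitary Fourier transform.

\begin{lemma}\label{L:mellin}
Let $v\in H^{\alpha/2}(\R)$ be even, and let $\zeta(t)=e^{-bt}(v(e^t)-v(0))$. Then
\begin{equation}\label{E:mellin}
E_\R(v):=\int_0^\infty|\Lambda^{\alpha/2}v|^2dx=\int_\R\frac{\tau^2+b^2}{m(\tau)}\,|\hat\zeta(\tau)|^2d\tau .
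\end{equation}
We have $m(\tau)\ge m_0$ and $b^2/m_0=h$. If $\alpha\ge1.8$, then $m(\tau)\le m_0(1+\delta\tau^2)$ and $m_0\le e^{-0.39\beta}$.
\end{lemma}

For $\alpha\ge1.8$ set
\[
A=m_0(1-\delta b^2),\qquad B=m_0\delta,\qquad D(z)=\int_0^\infty x^\beta(z')^2dx .
\]

\begin{lemma}[Local Comparison]\label{L:local}
Let $\alpha\ge1.8$, $x_0>0$ and $\nu>0$, with $\nu B(\pi/2)^\alpha<1$. Suppose that
\begin{equation}\label{E:local}
D(z)>\int_0^\ell\frac{\nu AW}{1-\nu Bw}\,z^2dx\qquad\text{whenever }0<D(z)<\infty\text{ and }z(x_0)=0 .
\end{equation}
Then $\nu_2>\nu$.
\end{lemma}

\begin{proof}
Let $v\in\Xe$ and $v^0=v\mathbf 1_{(-\ell,\ell)}$. Then $E_\R(v^0)\le E(v)$, which is a case of the comparison of Musina and Nazarov \cite{MN}. Indeed, both forms are the same constant multiple of
\[
\int_0^\infty\min_f\big(\|f'\|_{L^2}^2+s\|v-f\|_{L^2}^2\big)\,s^{\alpha/2-2}ds ,
\]
computed for $v^0$ on $\R$ and for $v$ on one antiperiod. In the second case the minimizer $f$ is even, so it vanishes at $\pm\ell$, and $f\mathbf 1_{(-\ell,\ell)}$ is a competitor in the first.

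Let $\zeta$ correspond to $v^0$ as in Lemma \ref{L:mellin}. Split $\zeta=\zeta_1+\zeta_2$, and define $z$, by
\[
\hat\zeta_1=\frac{A\hat\zeta}{A+B(\tau^2+b^2)},\qquad z(x)=v(0)+x^b\zeta_1(\log x).
\]
Since $A+B(\tau^2+b^2)=m_0(1+\delta\tau^2)\ge m(\tau)$,
\[
E(v)\ge\frac1A\int_\R\big((\zeta_1')^2+b^2\zeta_1^2\big)dt+\frac1B\int_\R\zeta_2^2\,dt
=\frac{D(z)}A+\frac1B\int_0^\infty x^{-\alpha}(v^0-z)^2dx .
\]
By \eqref{E:w} we have $\nu Bw<1$, and so $B^{-1}(v-z)^2-\nu wv^2\ge-\nu wz^2/(1-\nu Bw)$ on $(0,\ell)$. Therefore
\[
A\big(E(v)-\nu\CalW(v)\big)\ge D(z)-\int_0^\ell\frac{\nu AW}{1-\nu Bw}\,z^2dx .
\]
The linear map $v\mapsto z$ is injective, because $\zeta_1$ is bounded and hence $z(0^+)=v(0)$. So $E-\nu\CalW$ is positive on the nonzero elements of the subspace $\{v:z(x_0)=0\}$. This subspace meets the span of the first two eigenfunctions nontrivially, which gives $\nu_2>\nu$.
\end{proof}

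To the left of $x_0$ we use the following inequality.

\begin{lemma}\label{L:inner}
If $z(x_0)=0$, then $\displaystyle\int_0^{x_0}x^\beta(z')^2dx\ge\frac{\alpha\pi^2}{8x_0^\alpha}\int_0^{x_0}z^2dx$.
\end{lemma}

\begin{proof}
Let $z_0=\cos y$ with $y=\frac\pi2(x/x_0)^{\alpha/2}$. Then
\[
-(x^\beta z_0')'=\frac{\alpha\pi^2}{16x_0^\alpha}\Big(\alpha\cos y+\beta\frac{\sin y}y\Big)\ge\frac{\alpha\pi^2}{8x_0^\alpha}\,z_0 .
\]
Multiply Picone's inequality $(z')^2\ge z_0'(z^2/z_0)'$ by $x^\beta$ and integrate by parts. Both boundary terms vanish.
\end{proof}

\subsection{Proof of Nondegeneracy}

\begin{proof}[Proof of Theorem \ref{T:nondeg}]
Let $\alpha\ge\alpha_*$, $\sigma\ge1$ and $T>3\pi$. Then $\kappa\le h$, and $\beta<0.2$ by Lemma \ref{L:root}. We verify \eqref{E:local} with $\nu=1$ and $x_0=3/2$, treating the two sides of $x_0$ separately.

Define $K$ by $1/K=1/m_0-\delta(\pi/2)^\alpha$. By Lemma \ref{L:mellin},
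\[
1/K\ge1+0.39\beta-0.68\beta(\pi/2)^{2-\beta}.
\]
The right side decreases on $[0,0.2]$, exceeds $0.77$ at $\beta=0.2$, and is at least $1-1.29\beta$. Hence $B(\pi/2)^\alpha<1$, and \eqref{E:w} gives
\begin{equation}\label{E:K}
\frac{m_0}{1-Bw}\le K\le\min\Big\{1.3,\ \frac1{1-1.29\beta}\Big\}.
\end{equation}

\emph{Step 1: the interval $(0,x_0)$.} Replacing $z$ by $\int_x^{x_0}|z'|$, we may assume that $z$ is nonnegative and nonincreasing. Using $W\le1$ and convexity in $x^\alpha$, we have
\[
\frac{AW}{1-Bw}\le\frac{m_0}{1-Bx^\alpha}\le m_0+(K-m_0)(2x/\pi)^\alpha .
\]
The right side increases with $x$. Since $(3/\pi)^\alpha/(\alpha+1)<1/3$, its mean over $(0,x_0)$ is at most
\[
\frac{2m_0+K}3\le\frac13\Big(2e^{-0.39\beta}+\frac1{1-1.29\beta}\Big)<\frac{3.2}3 .
\]
By convexity, the last inequality need only be checked at $\beta=0$ and $\beta=0.2$. Chebyshev's integral inequality now bounds the potential term on $(0,x_0)$ by $1.067\int_0^{x_0}z^2$. The constant in Lemma \ref{L:inner} is $\frac{\pi^2}9(1-\frac\beta2)(\frac32)^\beta$. It decreases with $\beta$ and exceeds $1.07$ at $\beta=0.2$. So the part of \eqref{E:local} over $(0,x_0)$ holds strictly, unless $z$ vanishes there.

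\emph{Step 2: reduction on $(x_0,\infty)$.} Write $x=x_0e^t$, $\ell=x_0e^{t_1}$ and $z=x^b\eta(t)$. By the classical weighted Hardy inequality, $\eta\in H^1_0(0,\infty)$, and
\[
\int_{x_0}^\infty x^\beta(z')^2dx=\int_0^\infty\big((\eta')^2+b^2\eta^2\big)dt,\qquad
\int_{x_0}^\ell\frac{AWz^2}{1-Bw}\,dx=\int_0^{t_1}\frac{Aw\eta^2}{1-Bw}\,dt .
\]
We have $A+Bb^2=m_0$ and $b^2=m_0h$. Hence, using $\kappa\le h$, \eqref{E:K} and \eqref{E:tail},
\[
\frac{Aw}{1-Bw}-b^2=\frac{m_0(w-h)}{1-Bw}\le1.3\,(w-\kappa)_+\le V_1+V_2,
\]
where, with $y=T-x$,
\[
V_1=1.3\,\frac{R(x)+(x/y)^\alpha R(y)}{\phi(x)},\qquad V_2=1.3\,\frac{\kappa(x/\ell)^\alpha}{\phi(x)} .
\]
Let $t_*$ maximize $|\eta|$ on $[0,t_1]$, and put
\[
D_1=\int_0^{t_*}(\eta')^2dt,\qquad D_2=\int_{t_*}^\infty(\eta')^2dt+b^2\int_{t_1}^\infty\eta^2dt .
\]
It suffices to show that $\int_0^{t_1}(V_1+V_2)\eta^2dt<D_1+D_2$ when $\eta\ne0$. Note that $\int_{t_1}^\infty((\eta')^2+b^2\eta^2)\ge b\,\eta(t_1)^2$. The Cauchy--Schwarz inequality therefore gives
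\[
\eta(t)^2\le tD_1\quad(t\le t_*),\qquad\eta(t)^2\le(t_1-t+1/b)D_2\quad(t_*\le t\le t_1).
\]
By the choice of $t_*$, both bounds hold on all of $[0,t_1]$. So we need only prove
\begin{equation}\label{E:barg}
\int_0^{t_1}tV_1\,dt<1,\qquad\int_0^{t_1}(t_1-t+1/b)V_2\,dt<1 .
\end{equation}
These are conditions of Bargmann's type \cite{Bargmann}; compare the logarithmic weights for critical Hardy operators in \cite{DFLNN}.

\emph{Step 3: verification of \eqref{E:barg}.} We have $\kappa\le0.2$ and $b\ge0.4$, and $\phi\ge0.7$ on $[x_0,\ell]$. Hence the second integral is at most $0.38\int_0^\infty(r+2.5)e^{-1.8r}dr<0.65$.

For the first, let $g=1-\phi$, which is convex and nonincreasing on $[0,\ell]$. Since $\sigma\ge1$, we have $(1+\phi)g\le W$. Lemma \ref{L:lower} therefore gives
\[
g(x)\le\begin{cases}0.63-0.22x,&3/2\le x\le2,\\ 0.35-0.08x,&2\le x\le3,\\ \min\{0.11,\ 0.166\,(3/x)^{1.8}\},&3\le x\le\ell .\end{cases}
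\]
This has two consequences. First,
\begin{equation}\label{E:logmoment}
\int\log_+\frac a{x_0}\,d\mu(a)=\int_{x_0}^\ell\big(\phi(\ell)-\phi+x\phi'\big)\frac{dx}x\le g(x_0)+\int_{x_0}^\ell g\,\frac{dx}x<0.53,
\end{equation}
since the three intervals contribute less than $0.072$, $0.062$ and $0.093$ to the last integral. Second, $xg(x)\le0.45$ on $[x_0,\ell]$, that is, $g\le0.3e^{-t}$. Because $e^t\ge0.3+2.35t$, it follows that
\[
\frac t\phi\le t+\frac{0.3t}{e^t-0.3}\le t+0.13 .
\]
In the part of $V_1$ containing $R(y)$, change variables from $x$ to $y$, and use $\log(x/x_0)\le\log(y/x_0)$ and $(x/y)^\alpha x^{-1}\le y^{-1}$. We obtain
\[
\int_0^{t_1}tV_1\,dt\le1.3\int_0^\infty R(x)\Big(\log_+\frac x{x_0}+0.13\Big)\frac{dx}x .
\]
Insert the definition of $R$ and put $x=sa$. Since $\log_+(sa/x_0)\le\log_+s+\log_+(a/x_0)$, the bounds \eqref{E:q} and \eqref{E:logmoment} give
\[
\int_0^{t_1}tV_1\,dt\le1.3\Big(\frac{0.2\pi^2}{24}+0.53+0.13\Big)<0.97 .
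\]
This proves \eqref{E:barg}, and hence \eqref{E:local}. Lemma \ref{L:local} and \eqref{E:equiv} complete the proof.
\end{proof}

\section{Stability of the Antiperiodic Waves}\label{S:stab}

Since $X\subset L^\infty$, each $u_0\in X$ generates a unique global solution $u\in C(\R;X)$ of \eqref{E:fnls}, and $\mathcal H$, $Q$ and $N$ are conserved; see \cite[Section 4]{CJ}. Let
\[
\rho(u)=\inf_{\theta,y\in\R}\|u-e^{i\theta}\phi(\cdot-y)\|_X .
\]
We call $\phi$ \emph{stable} if there is a constant $C$ such that $\sup_t\rho(u(t))\le C\|u_0-\phi\|_X$ for every $u_0\in X$ near $\phi$. No condition is placed on the charge or momentum of $u_0$. We call $\phi$ \emph{unstable} if there are $\eps_0>0$ and data arbitrarily close to $\phi$ in $X$ for which $\sup_{t>0}\rho(u(t))\ge\eps_0$.

\begin{theorem}[Orbital Stability]\label{T:stab}
Let $\alpha\in(1,2)$ and $\sigma>0$.
\begin{itemize}
\item[(a)] Suppose \eqref{E:ND} holds, as it does for all $T$ when $\alpha\ge\alpha_*$ and $\sigma\ge1$. Then $\phi$ lies in a $C^1$ family of $T$-antiperiodic solutions of \eqref{E:profile}, parametrized by speed and charge. At $c=0$,
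\[
\partial_cN=-\ip{L_-^{-1}\phi'}{\phi'} .
\]
The wave is stable if $\partial_cN>0$ and unstable if $\partial_cN<0$.
\item[(b)] There is $\alpha_1=\alpha_1(\sigma)<2$ with the following property. If
\[
\alpha>\alpha_1\qquad\text{or}\qquad\Big(\frac T{3\pi}\Big)^\alpha\le\frac{\sigma+1}{2\sigma+1},
\]
then \eqref{E:ND} holds, $\partial_cN>0$, and $\phi$ is stable.
\end{itemize}
\end{theorem}

\begin{remark}
The condition in \cite[Theorem 4.1]{CJ} is printed as $\partial_cN<0$, a sign that comes from identifying $\phi$ with the complex minimizer. As \cite[Remark 4.3]{CJ} notes, the proof there uses only minimality and $\partial_cN\ne0$. By Lemma \ref{L:criteria}(i) below, a wave with these properties and \eqref{E:ND} has $\partial_cN>0$. Part (a) thus covers every wave to which that proof applies.
\end{remark}

We compare the spectral information with the two conditions
\begin{align*}
&\ip{L_-v}v>0\quad\text{for all nonzero $v\in\Xe$ with }\ip v{\phi'}=0,\tag{S}\\
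&\ip{L_-v}v<0\quad\text{for some $v\in\Xe$ with }\ip v{\phi'}=0.\tag{U}
\end{align*}
The direction $iv$ in (U) is tangent to the level set of $(Q,N)$. Hence (U) prevents $\phi$ from being a local constrained minimizer.

\begin{lemma}\label{L:criteria}
{\rm(i)} Suppose $\nu_2>1$. Then {\rm(S)} holds if and only if $\ip{L_-^{-1}\phi'}{\phi'}<0$. If this number is positive, {\rm(U)} holds.

{\rm(ii)} If $\nu_2<1$, then {\rm(U)} holds.

{\rm(iii)} If $\nu_2\ge\nu_*:=(2\sigma+1)/(\sigma+1)$, then {\rm(S)} holds.
\end{lemma}

\begin{proof}
Let $\chi=L_-^{-1}\phi'\in\Xe$. If $\ip\chi{\phi'}=0$, then $\chi$ violates (S). Otherwise $\Xe=\{\phi'\}^\perp\oplus\R\chi$, and the sum is orthogonal for the form of $L_-$. This form is nondegenerate of index one, and $\ip{L_-\chi}\chi=\ip\chi{\phi'}$. This proves (i). In case (ii) the form is negative definite on a plane, which meets $\{\phi'\}^\perp$ nontrivially.

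For (iii), suppose $v\perp\phi'$ and $E(v)\le\CalW(v)=1$. Choose a multiple $\psi$ of $\phi'$ with $\CalW(\psi)=1$ and $r:=\CalW(v,\psi)\ge0$. Recall that $E(\psi)<1$. The equation $L_+\psi=0$ reads $\Lambda^\alpha\psi=(2\sigma+1)W\psi-2\sigma\psi$. Therefore
\[
(2\sigma+1)r=E(v,\psi)\le\sqrt{E(v)E(\psi)}<1 .
\]
For every nonzero $u=s_1v+s_2\psi$ it follows that
\[
\frac{E(u)}{\CalW(u)}\le\frac{s_1^2+s_2^2+2(2\sigma+1)rs_1s_2}{s_1^2+s_2^2+2rs_1s_2}\le\frac{1+(2\sigma+1)r}{1+r}<\nu_* .
\]
So the failure of (S) implies $\nu_2<\nu_*$.
\end{proof}

\begin{lemma}\label{L:near2}
For each $\sigma>0$ there is $\alpha_1<2$ such that $\nu_2>\nu_*$ for all $\alpha\in(\alpha_1,2)$ and all $T>\pi$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\alpha\to2$ with $\sigma$ fixed, uniformly in $T$ and $x$. We apply Lemma \ref{L:local} with $\nu=\nu_*$ and $x_0=1.1$. Since $A\le1$ and $B\to0$, the potential in \eqref{E:local} is at most $(\nu_*+o(1))W$. The constant in Lemma \ref{L:inner} tends to $(\pi/2.2)^2>2>\nu_*$, which takes care of $(0,x_0)$.

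Write $\nu_*=1+r^2$ with $r=\sqrt{\sigma/(\sigma+1)}$, and let $p=\phi/\phi(\ell)$ and $k=r^{2/\alpha}$. If $k\ge\pi/T$, Lemma \ref{L:lower}(i) gives
\[
p(x_0)\ge(1+\sigma)^{-1/(2\sigma)}\sin(1.1k)\ge e^{-1/2}k\sin1.1\ge0.54k .
\]
If $k<\pi/T$, concavity gives $p(x_0)\ge x_0/\ell\ge0.7k$. Thus $p\ge0.53r$ on $[x_0,\ell]$ when $\alpha$ is near $2$.

Let $P=\Lambda^{-\beta}p$. Then $-P''=Wp$ and $P'(\ell)=0$, so $P'\ge0$ on $(0,\ell)$. Also
\[
\Psi(x):=x^{-\beta}P(x)=\int_0^\infty G(1,s)\,p(xs)\,ds .
\]
By \eqref{E:G}, the mass of $G(1,s)\,ds$ tends to $1$, and its mass outside any fixed neighborhood of $s=1$ is $O(\beta)$. We have $|p|\le1$. By concavity, $|p(xs)-p(x)|\le2|s-1|$ for $0<x\le\ell$ and $|s-1|\le\frac12$. Hence $\Psi=p+o(1)$ on $(0,\ell]$.

For $\alpha$ near $2$, the function $z_0=\Psi-0.52r$ therefore satisfies $z_0\ge0.005r$ and $z_0/p\le1-0.52r+o(1)$ on $[x_0,\ell]$. From $x^\beta z_0'=P'-\beta P/x$ and $\Psi\le2$ we get
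\[
-(x^\beta z_0')'\ge Wp-2\beta x^{-\alpha},\qquad\ell^\beta z_0'(\ell)\ge-2\beta\ell^{1-\alpha}.
\]
If $z(x_0)=0$, Picone's inequality now gives
\[
\int_{x_0}^\ell x^\beta(z')^2dx\ge\int_{x_0}^\ell\frac p{z_0}Wz^2dx-\frac{400\beta}r\Big(\int_{x_0}^\ell x^{-\alpha}z^2dx+\ell^{1-\alpha}z(\ell)^2\Big).
\]
By the Hardy and Cauchy--Schwarz inequalities, the bracket is at most $b^{-2}+(2b)^{-1}$ times the left side. Consequently
\[
\int_{x_0}^\ell Wz^2dx\le(1-0.52r+o(1))\int_{x_0}^\ell x^\beta(z')^2dx .
\]
Since $r/(1+r^2)\le\frac12$, we have $(1+r^2)(1-0.52r)<1$, and \eqref{E:local} follows.
\end{proof}

It remains to pass from (S) and (U) to the dynamics. The methods are known ones. For stability we use a Lyapunov functional augmented by the square of a conserved quantity, as in \cite{Stuart}. For instability we use the variational growth rate of \cite{VK} and a bootstrap in the manner of \cite{GS}.

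\begin{proposition}\label{P:dynamics}
Condition {\rm(S)} implies that $\phi$ is stable, and {\rm(U)} implies that it is unstable.
\end{proposition}

\begin{proof}
Let $\gamma=\min\{1,2\sigma\}$. For $v=v_1+iv_2$ with $\|v\|_X\le1$,
\begin{equation}\label{E:taylor}
\begin{aligned}
\CalE(\phi+v)-\CalE(\phi)&=\tfrac12\ip{L_+v_1}{v_1}+\tfrac12\ip{L_-v_2}{v_2}+O(\|v\|_X^{2+\gamma}),\\
N(\phi+v)&=\ip{\phi'}{v_2}+O(\|v\|_X^2).
\end{aligned}
\end{equation}

Assume (S). The operators $L_\pm$ have compact resolvent. By Proposition \ref{P:exist}(iii), for large $\Theta$ the form
\[
\ip{L_+v_1}{v_1}+\ip{L_-v_2}{v_2}+\Theta\ip{\phi'}{v_2}^2
\]
is therefore coercive in $X$ on the subspace $v_1\perp\phi'$, $v_2\perp\phi$. If $\rho(u)$ is small, the implicit function theorem lets us translate and rotate $u$ so that $v=u-\phi$ lies in this subspace, with $\|v\|_X\le C\rho(u)$. By \eqref{E:taylor}, the conserved quantity $\CalE(u)-\CalE(\phi)+\frac\Theta2N(u)^2$ is then comparable to $\rho(u)^2$ near the orbit. Stability follows by continuity in $t$.

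Assume (U). For real $z\perp\phi'$ put $Y(z)=\ip{L_+^{-1}z}z^{1/2}$, a norm equivalent to that of $X^*$. Interpolation gives
\begin{equation}\label{E:garding}
\|z\|_X^2\le C\ip{L_-z}z+C'Y(z)^2 .
\end{equation}
So $\ip{L_-z}z$ attains a minimum $-\lambda^2$, with $\lambda>0$, on $\{z\perp\phi':Y(z)=1\}$. Let $z_*$ be a minimizer and $y_*=\lambda^{-1}L_-z_*$. The Euler--Lagrange equation shows that $y_*\in X$ and $L_+y_*=-\lambda z_*$. Also $\ip{y_*}{z_*}=-\lambda$.

Consider the solution $u=e^{-it}(\phi+v)$ with $v(0)=\eps(y_*+iz_*)$. It satisfies
\[
\partial_tv_1=L_-v_2+F_1,\qquad\partial_tv_2=-L_+v_1+F_2,\qquad\|F_j\|_{L^2}\le C\|v\|_X^{1+\gamma}
\]
while $\|v\|_X\le1$. Let $s=\eps e^{\lambda t}$, and suppose that $\|v\|_X\le Ms\le1$ on an initial time interval. The constants below do not depend on $M\ge1$ or $\eps$. Write $v_2=z+a\phi'$ with $z\perp\phi'$. Conservation of $N$ gives $|a|\le C(Ms)^2$. The quadratic part of $\CalE$ vanishes at $v(0)$, so conservation of $\CalE$ gives
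\begin{equation}\label{E:energy}
\ip{L_+v_1}{v_1}+\ip{L_-z}z\le C(Ms)^{2+\gamma}.
\end{equation}
Since $Y(L_+v_1)^2=\ip{L_+v_1}{v_1}$ and $\ip{L_-z}z\ge-\lambda^2Y(z)^2$, we obtain
\[
\tfrac d{dt}Y(z)\le\lambda Y(z)+C(Ms)^{1+\gamma/2},\qquad\text{and hence}\qquad Y(z)\le s+C(Ms)^{1+\gamma/2}.
\]
Now \eqref{E:garding} and \eqref{E:energy} bound $z$, and the part of $v_1$ orthogonal to $\phi'$, in $X$. The remaining component is bounded by integrating $\frac d{dt}\ip{v_1}{\phi'}=\ip{v_2}{L_-\phi'}+\ip{F_1}{\phi'}$. Altogether,
\[
\|v\|_X\le C_0\big(s+(Ms)^{1+\gamma/2}\big).
\]
Fix $M>\max\{2C_0,\|y_*+iz_*\|_X\}$. By continuity, the bound $\|v\|_X\le Ms$ persists until $s=s_0$, for any sufficiently small $s_0$ independent of $\eps$.

The functional $I(v)=\ip{v_1}{z_*}+\ip{v_2}{y_*}$ satisfies $\frac d{dt}I=\lambda I+O(s^{1+\gamma})$ and $I(v(0))=-2\lambda\eps$. So $|I(v)|\ge\lambda s_0$ when $s=s_0$, provided $s_0$ is small. On the other hand, $I(\phi')=I(i\phi)=0$. Thus $I(\psi-\phi)=o(s_0)$ for all $\psi$ in the orbit of $\phi$ with $\|\psi-\phi\|_X\le2Ms_0$, and these include the orbit point nearest to $\phi+v$. At that time $\rho(u)$ is therefore at least a fixed multiple of $s_0$, however small $\eps$ is.
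\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stab}]
Consider \eqref{E:profile} on antiperiodic $H^\alpha$ functions with odd real part and even imaginary part. Its left side is a $C^1$ map into the $L^2$ functions with the same symmetry. The derivative at $\phi$ consists of $L_+$ on odd functions and $L_-$ on even functions, and is invertible by \eqref{E:ND}. The implicit function theorem gives a $C^1$ family in $(c,\omega)$. At $c=0$ it satisfies $\partial_c\phi=-iL_-^{-1}\phi'$ and $\partial_\omega\phi=-L_+^{-1}\phi$. Hence $\partial_cQ=0$ and $\partial_\omega Q<0$ there, so $Q$ may replace $\omega$ as a parameter. The formula for $\partial_cN$ follows from \eqref{E:taylor}. Lemma \ref{L:criteria}(i) and Proposition \ref{P:dynamics} complete (a).

In either case of (b), Lemma \ref{L:near2} or \eqref{E:free} gives $\nu_2>\nu_*>1$. The claims follow from \eqref{E:equiv}, Lemma \ref{L:criteria} and part (a).
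\end{proof}

\section{Analysis Below the Threshold}\label{S:below}

We now show that the restriction $\alpha\ge\alpha_*$ in Theorem \ref{T:nondeg} cannot be weakened.

\begin{theorem}[Degeneracy and Instability]\label{T:below}
Let $1<\alpha<\alpha_*$ and $\sigma>0$. Then
\begin{equation}\label{E:count}
\liminf_{T\to\infty}\frac{n_-(L_-)}{\log T}\ge\frac{\alpha-1}{2\pi}\sqrt{\frac\kappa h-1}>0 .
\end{equation}
There is a sequence $T_j\to\infty$ along which $\dim\ker L_-\ge2$. For all large $T$, the wave $\phi$ is unstable and is not a local minimizer of $\mathcal H$ at fixed $Q$ and $N$.
\end{theorem}

\begin{proof}
Fix a small $\eps>0$. Concavity gives $x\phi'(x)\le2(1-\phi(x/2))$. By \eqref{E:w}, $\phi(x)$ is close to $1$ for large $x\le\ell$, uniformly in $T$. The lower bound in \eqref{E:tail} thus provides $x_1$, independent of $T$, such that $w\ge\kappa-\eps$ on $[x_1,\ell]$.

For $\zeta\in H^1_0(\log x_1,\log(\eps\ell))$, put $v^0(x)=|x|^b\zeta(\log|x|)$ and $v=\sum_n(-1)^nv^0(\cdot-nT)\in\Xe$. Off the diagonal, the kernel of $\Lambda^\alpha$ is a multiple of $|x-y|^{-1-\alpha}$. Hence
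\[
|E(v)-E_\R(v^0)|\le C\ell^{-1-\alpha}\|v^0\|_{L^1}^2\le C\eps^{1+\alpha}\|\zeta\|_{L^2}^2 .
\]
By Lemma \ref{L:mellin}, and in particular $m\ge m_0$,
\[
E(v)-\CalW(v)\le\int\Big(\frac{(\zeta')^2}{m_0}-(\kappa-h-C\eps)\zeta^2\Big)dt .
\]
The right side is negative definite on a space of sine functions whose dimension is at least
\[
\frac1\pi\sqrt{m_0(\kappa-h-C\eps)}\,\log\frac{\eps\ell}{x_1}-1 .
\]
Let $T\to\infty$ and then $\eps\to0$. Since $m_0=b^2/h$, we obtain \eqref{E:count}.

By Remark \ref{R:param}, each $\nu_j$ is continuous in $T$. For $j\ge2$, it exceeds $1$ at $T=(2j-1)\pi$ by \eqref{E:free}, and it is below $1$ for large $T$ by \eqref{E:count}. So $\nu_j=1$ at some $T_j>(2j-1)\pi$. There $L_-$ has an even null vector in addition to $\phi$. Finally, $\nu_2<1$ for all large $T$, so (U) holds by Lemma \ref{L:criteria}(ii). This rules out minimality, and Proposition \ref{P:dynamics} gives instability.
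\end{proof}

\begin{remark}
For $\sigma=1$, it is stated in \cite{BMN} that $L_-$ has a simple kernel and exactly two negative eigenvalues on $2T$-periodic functions, at every frequency. Antiperiodic functions are $2T$-periodic, so Theorem \ref{T:below} shows that this statement needs a restriction on the frequency when $1<\alpha<\alpha_*$.
\end{remark}

\appendix

\section{The Mellin Symbol and the Threshold}\label{A:mellin}

In this appendix $\psi=\Gamma'/\Gamma$, which is increasing and concave on $(0,\infty)$.

\begin{proof}[Proof of Lemma \ref{L:mellin}]
The product formula for $\Gamma$ gives
\[
\frac{m(\tau)}{m_0}=\prod_{n=\frac32,\frac72,\frac{11}2,\dots}\frac{1+\tau^2/(n-\beta/2)^2}{1+\tau^2/(n+\beta/2)^2}\ge1 .
\]
The zeros and poles interlace. Each partial product is therefore a constant minus a positive combination of the functions $(\tau^2+(n+\beta/2)^2)^{-1}$, and so is concave in $\tau^2$. Hence
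\[
\frac{m(\tau)}{m_0}\le1+\tau^2\sum_n\frac{2\beta n}{(n^2-\beta^2/4)^2}.
\]
By convexity, $\sum_nn^{-3}\le\frac8{27}+\frac12\int_{5/2}^\infty x^{-3}dx=\frac8{27}+\frac1{25}$. For $\beta\le0.2$ the coefficient of $\tau^2$ is thus at most $2\beta(\frac{225}{224})^2(\frac8{27}+\frac1{25})<0.68\beta$. Concavity of $\psi$ and the value $\psi(3/4)=-1.0858\ldots$ give
\[
\log m_0\le\beta\big(\log2+\psi(3/4)\big)\le-0.39\beta .
\]
Next, $b^2/m_0=2^\alpha\Gamma(\frac{1+\alpha}4)^2/\Gamma(\frac{1-\alpha}4)^2$, which equals $h$ by the reflection and duplication formulas.

For even $v\in C_c^\infty(\R)$ we have $E_\R(v)=\int_0^\infty\xi^{-\beta}|Sv'|^2d\xi$, where $S$ is the unitary sine transform. For $s=b+i\tau$, the Mellin transform of the sine function gives
\[
\int_0^\infty\xi^{s-1}Sv'\,d\xi=2^{s-1/2}\frac{\Gamma(\frac{1+s}2)}{\Gamma(1-\frac s2)}\int_0^\infty x^{-s}v'\,dx .
\]
The factor in front has squared modulus $1/m(\tau)$, and the last integral equals $\sqrt{2\pi}\,s\,\hat\zeta(\tau)$. Plancherel's theorem for the Mellin transform now gives \eqref{E:mellin}. The multiplier in \eqref{E:mellin} has a positive lower bound, so the identity extends to even $v\in H^{\alpha/2}(\R)$ by density.
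\end{proof}

\begin{lemma}\label{L:root}
The ratio $\kappa/h$ decreases strictly from $\infty$ to $0$ on $(1,2)$, and $1.8<\alpha_*<1.81$.
\end{lemma}

\begin{proof}
The limits are read off from \eqref{E:constants}. With $s=\sin(\pi\alpha/2)$,
\[
\frac d{d\alpha}\log\frac\kappa h=\psi(\alpha)-\psi\Big(\frac{1+\alpha}2\Big)-\frac\pi{2s}\sqrt{\frac{1+s}{1-s}}<\psi(2)-\psi(1)-\frac\pi2<0 .
\]
At $\alpha=1.8$ we have $\kappa>0.183$ and $h<0.174$. At $\alpha=1.81$ we have $\kappa<0.175$ and $h>0.176$.
\end{proof}

\end{document}
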